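\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Cheeger--Colding--Tian theory for conic metrics]{A short proof of the Cheeger--Colding--Tian structure theorem for conic K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cheeger and Colding \cite{CC1}, \cite{CC2} described the small-scale geometry of noncollapsed limits of manifolds with a lower Ricci bound. Recall that a \emph{tangent cone} of $(X,d)$ at $x$ is a pointed Gromov--Hausdorff limit of $(X,r_j^{-1}d,x)$ with $r_j\to0$. The \emph{metric cone} over a metric space $Z$ of diameter at most $\pi$ is $[0,\infty)\times Z$, with $\{0\}\times Z$ collapsed to a point and with squared distance $s^2+t^2-2st\cos d_Z$. Their theory starts from the following fact.

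\begin{thm}[\cite{CC2}]
If $X$ is a noncollapsed limit of complete Riemannian $n$-manifolds with a uniform lower Ricci bound, then all tangent cones of $X$ are metric cones.
\end{thm}

Points are then sorted by the Euclidean factors of their tangent cones.

\begin{defi}
The set $\mathcal R\subset X$ consists of the points at which some tangent cone is $\R^n$, and $\mathcal S$ is its complement. The set $\mathcal S_k$ consists of the points at which no tangent cone has $\R^{k+1}$ as an isometric factor.
\end{defi}

\begin{thm}[\cite{CC2}, \cite{CCT}]
For $X$ as above, $\mathcal S=\mathcal S_{n-2}$, and $\mathcal S_k$ has Hausdorff dimension at most $k$. If the manifolds are K\"ahler, then $\mathcal S_{2k+1}=\mathcal S_{2k}$.
\end{thm}

Tian and Wang \cite{TW} carried these results over to a class of singular spaces, for use in \cite{LTW}. We give a short proof of their theorems.

\begin{defi}\label{def}
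A length space $(M,d)$ is an \emph{$n$-dimensional Riemannian manifold with singularity} if it has a dense open subset $M^\circ$, with $\mathcal H^n(M\setminus M^\circ)=0$, such that:
\begin{enumerate}
\item[i)] $M^\circ$ is a smooth $n$-manifold on which $d$ is the distance of a smooth metric $g$, and any two points of $M^\circ$ are joined by some minimizing geodesic lying in $M^\circ$;
\item[ii)] for each $\epsilon>0$, some $\chi\in C_c^\infty(M^\circ)$ equals $1$ outside the $\epsilon$-neighborhood of $M\setminus M^\circ$ and has $\int|\nabla\chi|^2\le\epsilon$.
\end{enumerate}
\end{defi}

The definition in \cite{TW} has a third condition, that the Dirichlet problem admits locally Lipschitz solutions. We do not need it. For $n\ge2$ and $V,D>0$, let $\mathcal M(V,D,n)$ be the class of spaces as in Definition \ref{def} with
$$\mathcal H^n(M)\ge V,\qquad \diam M\le D,\qquad \Ric(g)\ge0\ \text{ on }M^\circ .$$

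\begin{thm}\label{main}
Let $X$ be a Gromov--Hausdorff limit of spaces in $\mathcal M(V,D,n)$. For every $x\in X$ and every sequence $r_j\to0$, a subsequence of $(X,r_j^{-1}d,x)$ converges to a metric cone, pointed at its tip. Furthermore $\mathcal S=\mathcal S_{n-2}$ and $\dim\mathcal S_k\le k$.
\end{thm}

This is \cite[Theorem 1.5]{TW}. The index is printed there as $2n-2$, which is the value for complex dimension $n$; we prove the stronger statement with $n-2$.

Now let $M$ be a compact K\"ahler manifold of complex dimension $n$, let $\sum D_j$ be a simple normal crossing divisor, and let $\beta_j\in(0,1)$. A \emph{conic K\"ahler metric} is a K\"ahler metric $\omega$ on $M\setminus\bigcup D_j$ which, in coordinates where the divisor is $\{z_1\cdots z_m=0\}$, is uniformly equivalent to
$$\sum_{j\le m}|z_j|^{2\beta_j-2}\sqrt{-1}\,dz_j\wedge d\bar z_j+\sum_{j>m}\sqrt{-1}\,dz_j\wedge d\bar z_j .$$
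It is \emph{K\"ahler--Einstein} if $\Ric(\omega)=t\omega+2\pi\sum(1-\beta_j)[D_j]$ for a constant $t$. The next statement is \cite[Theorem 1.6]{TW}.

\begin{thm}\label{mainK}
Fix $\delta,V>0$. Let $X$ be a Gromov--Hausdorff limit of conic K\"ahler--Einstein manifolds of complex dimension $n$ with $t\ge\delta$ and $\int_M\omega^n\ge V$. Then every blow-up sequence at a point of $X$ subconverges to a metric cone, and
$$\mathcal S=\mathcal S_{2n-2},\qquad \mathcal S_{2k+1}=\mathcal S_{2k},\qquad \dim\mathcal S_{2k}\le2k .$$
\end{thm}

We know of two earlier routes to Theorem \ref{main}. The proof in \cite{TW} rebuilds Cheeger--Colding theory on singular spaces. It passes through a gradient estimate by Moser iteration, cut-off functions with bounded Laplacian, the excess estimate, the almost splitting theorem and volume convergence, and it refers to \cite{CC2} for the stratification. The other route, also mentioned in \cite{TW}, is to verify the RCD condition (see \cite{Ho}, \cite{HS} for criteria). One then applies the structure theory of \cite{DG1}, \cite{DG2} and the stability of the absence of boundary \cite{BNS}.

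Our proof uses none of these results. We smooth the squared distance by solving one equation, $f-\Delta f=w$, on the whole manifold. Its solution has the same Lipschitz bound as $w$, and the Bochner formula can be integrated globally, with no localization. This gives a single estimate: if $p$ is the tip of a volume cone and $b_p=\frac12d(p,\cdot)^2$, then
$$\nabla b_p(y)\approx P_{xy}\nabla b_p(x)+\nabla b_x(y)$$
for most $x,y$, where $P_{xy}$ is parallel transport. It is the Euclidean identity $y-p=(x-p)+(y-x)$. Taking lengths gives the cone structure, and applying the complex structure gives $\mathcal S_{2k+1}=\mathcal S_{2k}$. The only splitting we need is an algebraic computation with dilations, and codimension one is excluded by counting preimages.

Several ideas are borrowed. Approximating $b_p$, estimating a Hessian by the Bochner formula and integrating along geodesics is the scheme of \cite{CC1}. The two-point argument in Lemma \ref{resolvent} is the analytic form of the Kendall--Cranston coupling method \cite{Ke}, \cite{Cr}; see also \cite{AX}. Integrating the Bochner formula across a set of zero capacity is done in \cite{Ho}. Section \ref{sec:split} proves the cone-splitting principle used in \cite{ChN}. Section \ref{sec:vol} combines a mod $2$ count, as in \cite{Co}, \cite{CC2}, with a compactness argument in the spirit of \cite{Al}. The dimension estimate follows Almgren and White \cite{Wh}. Applying the complex structure to almost parallel fields is the idea of \cite[Theorem 9.1]{CCT}.

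For Theorem \ref{main} we quote only textbook results. For Theorem \ref{mainK} we also quote Datar's convexity theorem \cite{Da}, exactly as \cite{TW} does, to check condition i) for each individual conic metric. Datar's proof uses the theory of limits of smooth manifolds, in particular \cite{CoN}, and we do not simplify it.

\section{Distance function comparison}

Let $M\in\mathcal M(V,D,n)$. Deleting the singular set changes neither volumes nor Gromov--Hausdorff limits, so from now on \emph{$M$ denotes the smooth, possibly incomplete manifold $M^\circ$}.

Fix $p\in M$ and put $r=d(p,\cdot)$. For a unit vector $\sigma\in T_pM$, let $c(\sigma)$ be the supremum of the times up to which the geodesic in direction $\sigma$ exists and minimizes. By i), the polar coordinates $0<r<c(\sigma)$ cover $M$ up to a null set. Bishop's comparison, which concerns one geodesic at a time, gives
\begin{equation}\label{polar}
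dv=A(r,\sigma)\,r^{n-1}dr\,d\sigma,\qquad A\le1,\qquad \partial_rA\le0 .
\end{equation}
In particular $M$ has finite volume. Put $b_x=\frac12d(x,\cdot)^2$. Where $b_x$ is differentiable, hence for almost every $y$, there is a unique minimizing geodesic $\gamma_{xy}:[0,1]\to M$ from $x$ to $y$, and $\gamma_{xy}'(1)=\nabla b_x(y)$. Let $P_{xy}$ be parallel transport along it.

By ii) and a smooth truncation, there are $\chi_l\in C_c^\infty(M)$ with $0\le\chi_l\le1$, equal to $1$ on any given compact set for large $l$, and with $\nabla\chi_l\to0$ in $L^2$, hence in $L^1$. Testing against $\chi_l$ shows that
\begin{equation}\label{div}
\int_M\dv W=0
\end{equation}
for every bounded, locally Lipschitz vector field $W$ with integrable divergence.

\begin{lem}
For a measurable function $e\ge0$, $0<t\le1$ and $B=B_p(R)$,
\begin{gather}
\int_M e(\gamma_{py}(t))\,dy\le t^{-n}\int_M e,\label{contract}\\
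\int_{B\times B}\int_0^1e(\gamma_{xy}(t))\,dt\,dx\,dy\le2^n\vol(B)\int_{B_p(2R)}e .\label{segment}
\end{gather}
Also, $R^{-n}\vol B_p(R)$ is nonincreasing in $R$.
\end{lem}

\begin{proof}
For \eqref{contract}, use $A(r,\sigma)\le A(tr,\sigma)$ and change the variable $r$ to $tr$. Taking for $e$ the indicator function of $B_p(tR)$ gives the monotonicity. The geodesics in \eqref{segment}, the segment inequality of \cite{CC1}, stay in $B_p(2R)$. So it follows by applying \eqref{contract} in $y$ when $t\ge\frac12$ and in $x$ when $t\le\frac12$.
\end{proof}

The next lemma contains all the elliptic theory we need.

\begin{lem}\label{resolvent}
If $w$ is $L$-Lipschitz, then $f-\Delta f=w$ has an $L$-Lipschitz solution $f\in C^2(M)$ with $|f|\le\sup|w|$. It satisfies
\begin{equation}\label{bochner}
\int_M|\Hess f|^2\le\int_M(\Delta f)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $K=\sup|w|$. On a smooth domain $\Omega\Subset M$, let $f^\pm$ solve the equation with boundary values $\pm K$. (If $M$ is closed, take $\Omega=M$.) By the maximum principle, $-K\le f^-\le f^+\le K$. We claim that
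\begin{equation}\label{twopoint}
f^-(x)-f^+(y)-L\,d(x,y)\le0\quad\text{on }\overline\Omega\times\overline\Omega .
\end{equation}
A positive maximum could occur only at distinct interior points $x,y$. Join them by a minimizing geodesic $\gamma$ in $M$, take a parallel orthonormal frame $E_j$ along it, and let $\ell_j(s)$ be the length of the curve $\exp_\gamma(sE_j)$. The second variation formula and $\Ric\ge0$ give $\sum\ell_j''(0)\le0$. Each function
$$s\mapsto f^-(\exp_xsE_j)-f^+(\exp_ysE_j)-L\,\ell_j(s)$$
has a maximum at $s=0$. Summing second derivatives gives $\Delta f^-(x)\le\Delta f^+(y)$. Hence $f^-(x)-f^+(y)\le w(x)-w(y)\le L\,d(x,y)$, a contradiction.

Let $\Omega$ exhaust $M$. By interior Schauder estimates, $f^\pm$ subconverge to bounded $C^2$ solutions on $M$. Their difference $v$ satisfies $\Delta v=v$, so
$$\int\chi_l^2v^2=-\int\chi_l^2|\nabla v|^2-2\int\chi_lv\langle\nabla\chi_l,\nabla v\rangle\le\int v^2|\nabla\chi_l|^2\to0 .$$
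Thus the two limits are one function $f$, which is $L$-Lipschitz by \eqref{twopoint}.

For a compactly supported $C^1$ vector field $W$, the integrated Bochner formula reads
$$\int\tr(\nabla W\circ\nabla W)=\int(\dv W)^2-\int\Ric(W,W).$$
Take $W=\chi_l\nabla f$. Then $\nabla W=\chi_l\Hess f+d\chi_l\otimes\nabla f$, and the last term tends to $0$ in $L^2$ because $|\nabla f|\le L$. Hence $\|\chi_l\Hess f\|_{L^2}\le\|\Delta f\|_{L^2}+o(1)$, and \eqref{bochner} follows.
\end{proof}

\section{Metric cone}\label{sec:cone}

Let $X$ be as in Theorem \ref{main}, and let $c_n$ be the volume of the unit ball in $\R^n$. In the approximating spaces, a ball of radius $r\le D$ has volume between $VD^{-n}r^n$ and $c_nr^n$. Pass to a subsequence so that the volume measures converge to a measure on $X$. By Gromov's compactness theorem, any blow-up sequence $(X,r_j^{-1}d,x)$, with the measure multiplied by $r_j^{-n}$, subconverges in the pointed measured sense to a proper geodesic space $(Y,d,\nu,o)$. Every tangent cone arises in this way. \emph{We fix such a $Y$.} By a diagonal argument, it is also the pointed measured limit of rescalings $M_i$ of some of the approximating manifolds.

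On $X$ and on $Y$, let $\Theta(y,r)$ be the measure of $B_y(r)$ divided by $c_nr^n$. It is nonincreasing in $r$. Hence spheres are null sets, and $\Theta$ is continuous under the above convergences. Put $\theta(y)=\lim_{r\to0}\Theta(y,r)$ and $\theta_Y=\theta(x)>0$. Then $\Theta(o,r)=\theta_Y$ for all $r$, so $\Theta(y,r)\to\theta_Y$ as $r\to\infty$ for every $y\in Y$. Therefore
\begin{equation}\label{ahlfors}
\theta_Y\le\Theta(y,r)\le\theta(y)\le1\qquad(y\in Y,\ r>0),
\end{equation}
and in particular $\dim Y=n$. Call $p\in Y$ a \emph{vertex} if $\theta(p)=\theta_Y$, or equivalently if $\Theta(p,\cdot)$ is constant. The point $o$ is a vertex.

Given $z\in Y$, a closed ball $B\subset Y$ and $0<t<1$, let $B^{z,t}$ be the compact set of points $w$ with $d(z,w)=t\,d(z,y)$ and $d(w,y)=(1-t)\,d(z,y)$ for some $y\in B$. Apply \eqref{contract} to the indicator function of the points of $M_i$ within $\epsilon$ of $B^{z,t}$, and let $i\to\infty$ and then $\epsilon\to0$. This gives
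\begin{equation}\label{mcp}
\nu(B^{z,t})\ge t^n\nu(B).
\end{equation}

Put $[x,y]_p=b_p(x)+b_p(y)-\frac12d(x,y)^2$; in $\R^n$ this is $(x-p)\cdot(y-p)$. The goal of this section is the following.

\begin{prop}\label{cone}
If $p$ is a vertex, then $Y$ is a metric cone with tip $p$. Its dilations $\delta^p_t$, $t>0$, satisfy
\begin{equation}\label{dilation}
[x,\delta^p_ty]_p=t\,[x,y]_p\qquad(x,y\in Y).
\end{equation}
\end{prop}

We first fix some conventions. We suppress the index $i$ on functions and vector fields on $M_i$, and ``bounded'' means bounded uniformly in $i$. A point $p\in Y$, when used on $M_i$, stands for an arbitrarily chosen sequence $p_i\to p$. We write $\phi\approx\psi$ if $\int_{B_o(R)}|\phi-\psi|\to0$ for every $R$; for functions of two points the integral is over $B_o(R)\times B_o(R)$. We use this notation only for quantities bounded on each ball, so such relations can be multiplied. Chebyshev's inequality and a diagonal argument give the following selection rule.
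\begin{itemize}
\item[(S)] Suppose $E(x,y)\approx0$. For each small $\epsilon>0$, let $A_i^\epsilon\subset M_i$ be subsets of a fixed ball with $\liminf_i\vol A_i^\epsilon>0$. Then there are $\epsilon_i\to0$ and $x_i\in A_i^{\epsilon_i}$ with $E(x_i,\cdot)\approx0$.
\end{itemize}

\begin{lem}\label{parts}
Let $p$ be a vertex and $r=d(p,\cdot)$. Let $\eta$ be bounded, supported in a fixed ball and locally Lipschitz along the geodesics from $p$, with $\partial_r\eta$ integrable. Then
$$I(\eta):=\int_{M_i}(r\,\partial_r\eta+n\eta)\longrightarrow0 .$$
\end{lem}

\begin{proof}
We have $I(\eta)=\iint\partial_r(r^n\eta)\,A\,dr\,d\sigma$. Integration by parts in $r$ and \eqref{polar} show that $I(\eta)\ge0$ whenever $\eta\ge0$. Choose a fixed $\zeta\in C_c^\infty([0,\infty))$ with $|\eta|\le\zeta(r)$. Since $p$ is a vertex,
$$|I(\eta)|\le I(\zeta(r))\longrightarrow nc_n\theta_Y\int_0^\infty(r^n\zeta)'\,dr=0.\qedhere$$
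\end{proof}

\begin{lem}\label{hessian}
Let $p$ be a vertex and $r=d(p,\cdot)$. Let $\alpha\in C_c^\infty([0,\infty))$ be nonnegative and equal to $1$ on $[0,R]$, and put $F=\int_0^rs\,\alpha(s)\,ds$. There are $f\in C^2(M_i)$, with $f$ and $\nabla f$ bounded, such that
$$\sup_{M_i}|f-F|\to0,\qquad \int_{B_p(R)}\Big(|\nabla f-\nabla b_p|^2+|\Hess f-g|^2\Big)\to0 .$$
\end{lem}

\begin{proof}
In Euclidean space the Hessian and the Laplacian of $F$ would be
$$T=\alpha g+r\alpha'\,dr^2,\qquad G=n\alpha+r\alpha' .$$
Let $f$ be given by Lemma \ref{resolvent} with $w=F-G$, and put $v=f-F$. Then $\Delta f=G+v$ and $\nabla f=\nabla v+r\alpha\nabla r$. By \eqref{div},
$$0=\int\dv(v\nabla f)=\int\big(|\nabla v|^2+v^2\big)+I(\alpha v).$$
So $v$ and $\nabla v$ tend to $0$ in $L^2(M_i)$, by Lemma \ref{parts}. Since $v$ is uniformly Lipschitz and balls have definite volume, $v\to0$ uniformly.

Write $f_r,f_{rr}$ for the radial derivatives of $f$. By \eqref{bochner},
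$$\int|\Hess f-T|^2\le\int\Big((\Delta f)^2-2\alpha\Delta f-2r\alpha'f_{rr}+|T|^2\Big).$$
By the definition of $I$,
$$\int r\alpha'f_{rr}=I(\alpha'f_r)-\int(r\alpha''+n\alpha')f_r ,$$
and $I(\alpha'f_r)\to0$. We also know that $\Delta f-G\to0$ and $f_r-r\alpha\to0$ in $L^2$, and that $|T|^2=n\alpha^2+2r\alpha\alpha'+r^2\alpha'^2$. Therefore
\begin{align*}
\int|\Hess f-T|^2&\le\int\Big(G^2-2\alpha G+2r\alpha(r\alpha''+n\alpha')+|T|^2\Big)+o(1)\\
&=\int\Big(n(n-1)\alpha^2+4nr\alpha\alpha'+2r^2(\alpha\alpha')'\Big)+o(1)\\
&=I\big((n-1)\alpha^2+2r\alpha\alpha'\big)+o(1)\longrightarrow0 .
\end{align*}
Finally, $F=b_p$ and $T=g$ on $B_p(R)$.
\end{proof}

Let $W$ be a sequence of measurable vector fields, bounded on each ball. Call it \emph{radial} if for every $R$ there is a bounded sequence of $C^1$ fields $\widetilde W$ with
$$\int_{B_o(R)}\Big(|W-\widetilde W|+|\nabla\widetilde W-\Id|\Big)\to0 .$$
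By Lemma \ref{hessian}, $\nabla b_p$ is radial for every vertex $p$.

\begin{lem}
Every radial $W$ satisfies
\begin{equation}\label{key}
W(y)\approx P_{xy}W(x)+\nabla b_x(y).
\end{equation}
For any vertices $p,q$,
\begin{equation}\label{gram}
|\nabla b_p-\nabla b_q|\approx d(p,q).
\end{equation}
\end{lem}

\begin{proof}
Integrating along $\gamma_{xy}$ gives
$$|\widetilde W(y)-P_{xy}\widetilde W(x)-\nabla b_x(y)|\le d(x,y)\int_0^1|\nabla\widetilde W-\Id|(\gamma_{xy}(t))\,dt,$$
so \eqref{key} follows from \eqref{segment}.

Let $h=|\nabla b_p-\nabla b_q|$. Subtracting \eqref{key} for the two fields gives $h(y)\approx h(x)$. On $B_p(\epsilon)$ we have $|h-d(p,q)|\le2\epsilon+o(1)$, because $|\nabla b_p|=d(p,\cdot)$ and $|\nabla b_q|=d(q,\cdot)$. Averaging over $x\in B_p(\epsilon)$ and letting $\epsilon\to0$ proves \eqref{gram}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
We drop $p$ from $[\cdot,\cdot]_p$ and $\delta_t^p$. By \eqref{key}, $|\nabla b_p(y)-\nabla b_x(y)|\approx d(p,x)$. Squaring gives the law of cosines
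$$E(x,y):=\langle\nabla b_p,\nabla b_x\rangle(y)-b_p(y)-b_x(y)+b_p(x)\approx0 .$$
The geodesic $y_s=\gamma_{py}(s)$ in $M_i$ has velocity $s^{-1}\nabla b_p(y_s)$. Hence, for almost every $(x,y,s)$,
$$\frac d{ds}\frac{[x,y_s]}s=-\frac{E(x,y_s)}{s^2}.$$
Fix $0<t<1$. Integrating over $[t,1]$ and using \eqref{contract}, we get $[x,y_t]\approx t\,[x,y]$.

Given $y\in Y$, rule (S) gives points $y_i\to y$ for which this relation holds as a function of $x$. Let $\delta_ty$ be a limit point of $(y_i)_t$. Both sides are uniformly Lipschitz in $x$ on bounded sets, so \eqref{dilation} holds for all $x\in Y$. Since $d(x,y)^2=[x,x]+[y,y]-2[x,y]$, we obtain, with $\delta_1$ the identity,
\begin{equation}\label{law}
d(\delta_sx,\delta_ty)^2=s^2d(p,x)^2+t^2d(p,y)^2-2st\,[x,y].
\end{equation}
In particular $\delta_t$ fixes $p$ and multiplies distances by $t$.

Next we show that $\delta_t$ is onto. If $d(p,w)=t\,d(p,y)$ and $d(w,y)=(1-t)\,d(p,y)$, then $[w,y]=t\,d(p,y)^2$, so $w=\delta_ty$ by \eqref{law}. By \eqref{mcp}, the compact set $\delta_t\overline B_p(R)$ therefore has full measure in $\overline B_p(tR)$. By \eqref{ahlfors} it contains $B_p(tR)$. Thus $\delta_t$ is a bijection. With $\delta_{1/t}=\delta_t^{-1}$, equations \eqref{dilation} and \eqref{law} hold for all $s,t>0$.

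On $Z=\{d(p,\cdot)=1\}$ put $d_Z=\arccos[\cdot,\cdot]$. Then \eqref{law} identifies $Y$ with the cone over $Z$, and it remains to check the triangle inequality for $d_Z$. Suppose $d_Z(x,y)+d_Z(y,z)<\pi$. Draw unit vectors $\bar x,\bar y,\bar z$ in the plane with these two consecutive angles. The chord from $\bar x$ to $\bar z$ contains a point $s\bar y$, and
$$d(x,z)\le d(x,\delta_sy)+d(\delta_sy,z)=|\bar x-\bar z| .$$
This says that $d_Z(x,z)\le d_Z(x,y)+d_Z(y,z)$.
\end{proof}

\section{Cone splitting}\label{sec:split}

Write $Y=\R^k\times Y'$ isometrically, with $o=(0,o')$ and with $k$ as large as possible. Since $\dim Y=n$, we have $k\le n$.

\begin{prop}\label{spine}
The set of vertices of $Y$ is $\R^k\times\{o'\}$.
\end{prop}

\begin{proof}
Let $y\in Y$ and $e\in\R^k$. Midpoints in a product project to midpoints in each factor. So every midpoint of $y+2e$ and a point of $\overline B_y(r)$ lies in $\overline B_{y+e}(r/2)$. By \eqref{mcp}, $\Theta(y+e,r/2)\ge\Theta(y,r)$, and hence $\theta(y+e)\ge\theta(y)$. By symmetry, equality holds. Thus all points of $\R^k\times\{o'\}$ are vertices, and if there is any other vertex, there is one of the form $q=(0,q')$ with $\ell=d(o,q)>0$.

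Suppose such a $q$ exists, and put
$$u=\ell^{-1}[\,\cdot\,,q]_o=\ell^{-1}\big(b_o-b_q+\tfrac12\ell^2\big).$$
For $p=o$ and $p=q$, equation \eqref{dilation} can be written as
$$b_y(\delta^p_tz)=t\,b_y(z)+(1-t)\,b_p(y)-t(1-t)\,b_p(z).$$
Given $s<\ell$, let $t=1-s/\ell$ and $\tau_s=\delta_t^q\circ\delta^o_{1/t}$. Subtract the two identities at $z=\delta^o_{1/t}x$ and use $t\,u(z)=u(x)$. The result is
\begin{equation}\label{translate}
d(\tau_sx,y)^2=d(x,y)^2+2s\,\big(u(x)-u(y)\big)+s^2\qquad(x,y\in Y).
\end{equation}
Taking $y=o$ and $y=q$ gives $u(\tau_sx)=u(x)+s$. It follows that $\tau_s\tau_{s'}$ satisfies \eqref{translate} with parameter $s+s'$. Since \eqref{translate} determines $\tau_sx$, the maps $\tau_s$ extend to a one-parameter group satisfying \eqref{translate} for all $s\in\R$. For $x,y\in u^{-1}(0)$, two applications of \eqref{translate} give
$$d(\tau_sx,\tau_{s'}y)^2=d(x,y)^2+(s-s')^2 .$$
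Thus $Y\cong\R\times u^{-1}(0)$. But $u$ does not depend on the $\R^k$ coordinate, so $u^{-1}(0)$ still has a factor $\R^k$. This contradicts the choice of $k$.
\end{proof}

\section{Volume rigidity}\label{sec:vol}

\begin{prop}\label{codim}
If $Y$ has $\R^{n-1}$ as an isometric factor, then $\theta_Y=1$ and $Y\cong\R^n$.
\end{prop}

The half-space has to be ruled out, so we must use that $M_i$ has no boundary. This enters through the following lemma.

\begin{lem}\label{parity}
If $U:M_i\to\R^n$ is $C^2$ and Lipschitz, then $N(y)=\#U^{-1}(y)$ is finite and even for almost every $y$.
\end{lem}

\begin{proof}
Finiteness follows from the area formula. Write $U=(u,h)$ with $u:M_i\to\R^{n-1}$. By the coarea formula,
$$\int_{\R^{n-1}}\int_{u^{-1}(a)}|\nabla\chi_l|\,d\mathcal H^1\,da\le C\int_{M_i}|\nabla\chi_l|\to0\qquad(l\to\infty).$$
Apply Fatou's lemma and Sard's theorem, for which $C^2$ suffices in these dimensions. For almost every $a$, the fiber $u^{-1}(a)$ is a properly embedded $1$-manifold with $\liminf_l\int_{u^{-1}(a)}|\nabla\chi_l|=0$. On a noncompact component, $\chi_l$ would take both values $0$ and $1$ for all large $l$. So all components are circles. If $(a,t)$ is also a regular value of $U$, then $h-t$ changes sign at each of its zeros on these circles, and the number of zeros is even.
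\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
By Proposition \ref{spine} we can write $Y=\R^{n-1}\times Y''$, with $o=(0,o'')$, so that $\R^{n-1}\times\{o''\}$ consists of vertices. The space $Y''$ is connected, and it is unbounded by the volume growth \eqref{ahlfors}. So $\pi(a,y)=(a,d(o'',y))$ maps $Y$ onto the half-space $\{z_n\ge0\}\subset\R^n$. Let $p_1,\dots,p_n$ be the points $0,e_1,\dots,e_{n-1}$ of $\R^{n-1}$, regarded both in $Y$ and in $\R^n$.

\emph{The model map.} Define $U_0:\R^n\to\R^n$ by $U_0(z)=(\frac12|z-p_j|^2)_j$. The gradients of its components have Gram determinant $Q(U_0(z))$, where
$$Q(y)=\det\big(y_j+y_l-\tfrac12|p_j-p_l|^2\big)_{j,l}.$$
The map $U_0$ sends the half-ball $\{|z|<1,\ z_n>0\}$ diffeomorphically onto an open set $\Omega\subset\{y_1<\frac12\}$. Thus $Q>0$ on $\Omega$ and
\begin{equation}\label{model}
\int_\Omega Q^{-1/2}=\frac{c_n}2 .
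\end{equation}
Put $U_\infty=(b_{p_j})_j=U_0\circ\pi$ and $\mu=(U_\infty)_*\nu$. The map $U_\infty$ is locally Lipschitz and $U_\infty(B_o(1))\supset\Omega$. By \eqref{ahlfors} there is $c>0$ with
\begin{equation}\label{lower}
\mu(B_y(\epsilon))\ge c\,\epsilon^n\qquad(y\in\Omega,\ 0<\epsilon<1).
\end{equation}

\emph{The approximating maps.} Let $f_j$ be given by Lemma \ref{hessian} for $p_j$ and $R=3$, and put $U=(f_1,\dots,f_n)$. Then $U\to U_\infty$ uniformly on $B_o(2)$, and $U^{-1}(\Omega)\subset B_o(2)$ for large $i$. Let $\Gamma=(\langle\nabla f_j,\nabla f_l\rangle)$, and let $\mathcal J=\sqrt{\det\Gamma}$ be the Jacobian of $U$. By \eqref{gram} and polarization,
\begin{equation}\label{jac}
\mathcal J^2-Q(U)\to0\quad\text{in }L^1(B_o(2)).
\end{equation}
On $\Omega$ put $\rho_i(y)=\sum_{U(x)=y}\mathcal J(x)$. By the area formula and \eqref{jac}, for $\zeta\in C_c^1(\Omega)$,
\begin{equation}\label{weak}
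\int\zeta\rho_i=\int_{M_i}\zeta(U)\,\mathcal J^2\longrightarrow\int\zeta Q\,d\mu .
\end{equation}

This convergence is in fact strong. The fields $W_j=\sum_l(\operatorname{adj}\Gamma)_{jl}\nabla f_l$ satisfy $dU(W_j)=\mathcal J^2e_j$ and $|\dv W_j|\le C\sum_l|\Hess f_l|$. So \eqref{div} and Lemma \ref{hessian} give
$$\Big|\int\rho_i\,\partial_j\zeta\Big|=\Big|\int_{M_i}W_j(\zeta\circ U)\Big|=\Big|\int_{M_i}\zeta(U)\dv W_j\Big|\le C\sup|\zeta| .$$
Thus $\rho_i$ is bounded in $BV(\Omega)$, and a subsequence converges in $L^1_{\rm loc}$ to some $\rho$. By \eqref{weak}, $\mu$ has density $\rho/Q$ on $\Omega$. By \eqref{lower}, $\rho>0$ almost everywhere.

\emph{Counting preimages.} Let $N_i(y)=\#U^{-1}(y)$. By the area formula and \eqref{jac},
$$\int_\Omega\big|\rho_i-\sqrt Q\,N_i\big|\le\int_{U^{-1}(\Omega)}\big|\mathcal J-\sqrt{Q(U)}\big|\,\mathcal J\longrightarrow0 .$$
Along a subsequence, the even integers $N_i(y)$ therefore converge almost everywhere to $\rho/\sqrt Q>0$. Hence $\rho\ge2\sqrt Q$, and \eqref{model} gives
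$$c_n\theta_Y=\nu(B_o(1))\ge\mu(\Omega)\ge2\int_\Omega Q^{-1/2}=c_n .$$
By \eqref{ahlfors}, $\theta_Y=1$ and every point of $Y$ is a vertex. By Proposition \ref{spine}, $Y$ is a Euclidean space, and its dimension is $n$.
\end{proof}

\section{Structure of limit spaces}

\subsection{Real case}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{cone} with $p=o$, and $\mathcal S=\mathcal S_{n-2}$ follows from Proposition \ref{codim}. It remains to bound $\dim\mathcal S_k$.

Fix $0<\epsilon<1$. The closed unit ball of a Euclidean space of dimension at most $k$ is covered by at most $N=(9/\epsilon)^k$ balls of radius $\epsilon/4$. We claim that for each $x\in\mathcal S_k$ there is an integer $m$ such that, for all $r\le1/m$, the set
$$\{y\in\overline B_x(r):\ \theta(y)\le\theta(x)+1/m\}$$
is covered by at most $N$ sets of diameter at most $\epsilon r$.

Suppose this fails for every $m$, at a radius $r_m\le1/m$. Blow up at $x$ along a subsequence of these radii to obtain a tangent cone $Y$. If points $y_m$ of the above sets converge to $y\in Y$, then for every $s>0$,
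$$\Theta(y,s)=\lim\Theta(y_m,sr_m)\le\liminf\theta(y_m)\le\theta(x)=\theta_Y .$$
So these sets accumulate only at vertices in $\overline B_o(1)$. By Proposition \ref{spine}, those vertices form a Euclidean unit ball of dimension at most $k$. The required covering therefore exists for some large $m$, which proves the claim.

Split $\mathcal S_k$ into countably many sets $A$, on each of which $m$ is constant and $\theta$ varies by at most $1/m$. Every subset of $A$ of diameter at most $r\le1/m$ is then a union of at most $N$ sets of diameter at most $\epsilon r$. By iteration, $A$ is covered by $CN^l$ sets of diameter at most $\epsilon^l$, for every $l$. Hence
$$\dim\mathcal S_k\le\frac{\log N}{\log(1/\epsilon)},$$
and the right side tends to $k$ as $\epsilon\to0$.
\end{proof}

\subsection{K\"ahler case}

We return to the tangent cone $Y=\R^k\times Y'$ of Section \ref{sec:split} and the manifolds $M_i$ converging to it.

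\begin{prop}\label{even}
If the $M_i$ are K\"ahler, then $k$ is even.
\end{prop}

Each vertex gives a radial field. We need a converse.

\begin{lem}\label{converse}
Let $W$ be radial, with $|W-\nabla b_o|\approx1$. After passing to a subsequence, there are points $q_i\in M_i$, converging to a vertex $q$, such that $W\approx\nabla b_{q_i}$.
\end{lem}

\begin{proof}
Let $r=d(o,\cdot)$. On each ball,
\begin{equation}\label{proper}
\big||W|-r\big|\le2\quad\text{outside a set of volume }o(1).
\end{equation}
So, along a subsequence, there is a nonzero Radon measure $\lambda$ on $[0,\infty)$ with the following property. For every $T$, the image of $\vol|_{B_o(T+2)}$ under $|W|$ converges to $\lambda$ against all functions in $C_c([0,T))$.

Let $\phi\in C_c^\infty([0,T))$ be constant near $0$, and put $\psi(t)=n\phi(t)+t\phi'(t)$. Let $\beta$ be a $1$-Lipschitz function of $r$, equal to $1$ for $r\le T+2$ and to $0$ for $r\ge T+3$. Take $\widetilde W$ as in the definition of a radial field, with $R=T+3$. Then
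$$\dv\big(\beta\,\phi(|\widetilde W|)\widetilde W\big)=\beta\,\psi(|\widetilde W|)+\phi(|\widetilde W|)\langle\nabla\beta,\widetilde W\rangle+O\big(\beta\,|\nabla\widetilde W-\Id|\big).$$
The last two terms tend to $0$ in $L^1$, the first of them by \eqref{proper}. So \eqref{div} gives $\int\psi\,d\lambda=0$. Applied to all dilates of $\phi$, this says that $s^{-n}\int\phi(t/s)\,d\lambda(t)$ is independent of $s$. Hence $\lambda([0,t))=ct^n$ for some $c>0$.

In particular, for each small $\epsilon>0$ the sets $\{|W|<\epsilon\}\cap B_o(3)$ have volume bounded below as $i\to\infty$. Apply (S) to \eqref{key}. We obtain $q_i\in B_o(3)$ with $|W(q_i)|\to0$ and $W\approx\nabla b_{q_i}$. A subsequence of $q_i$ converges to some $q\in Y$. Since $|W|\approx d(q_i,\cdot)$, we get $\nu(B_q(t))=\lambda([0,t))=ct^n$ for all $t$. So $q$ is a vertex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
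Identify the set of vertices with $\R^k$ by Proposition \ref{spine}, and put $V_q=\nabla b_o-\nabla b_q$ for $q\in\R^k$. By \eqref{gram} and polarization,
$$\langle V_p,V_q\rangle\approx p\cdot q,$$
whichever sequences represent $p$ and $q$. Let $e_1,\dots,e_k$ be the standard basis. The complex structure $J$ is parallel and orthogonal, so each field $\nabla b_o-JV_{e_j}$ satisfies the hypotheses of Lemma \ref{converse}. Along a subsequence, we thus have $JV_{e_j}\approx V_{q_j}$ for some $q_1,\dots,q_k\in\R^k$. As $J$ is orthogonal and skew-symmetric,
$$q_j\cdot q_l=e_j\cdot e_l,\qquad q_j\cdot e_l=-\,e_j\cdot q_l .$$
So the $k\times k$ matrix $(q_j\cdot e_l)$ is invertible and skew-symmetric, and $k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK}]
We check that the given manifolds lie in one class $\mathcal M(V',D,2n)$, with $M^\circ=M\setminus\bigcup D_j$. Datar \cite[Corollary 1.1]{Da} proved that, for a conic K\"ahler--Einstein metric along a simple normal crossing divisor, any two points of $M^\circ$ are joined by a smooth minimizing geodesic contained in $M^\circ$. This is condition i). Myers' argument along these geodesics bounds the diameter in terms of $n$ and $\delta$. The divisor has measure zero, and the volume is bounded below by hypothesis.

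For ii), let $s$ be a section defining $\sum D_j$, with $|s|<1$ in a smooth Hermitian metric. Put $\chi_l=\phi(-l^{-1}\log|s|)$, where $\phi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. In each of finitely many charts,
$$\big|\nabla\log|s|\big|^2\le C\Big(1+\sum_{j\le m}|z_j|^{-2\beta_j}\Big),\qquad dv\le C\prod_{j\le m}|z_j|^{2\beta_j-2}\,dv_{\rm Eucl},$$
and $|z_j|\ge C^{-1}e^{-2l}$ for $j\le m$ on the support of $\chi_l$. Hence $\int|\nabla\chi_l|^2\le C/l\to0$.

Theorem \ref{main} now gives the assertion on tangent cones, together with $\mathcal S=\mathcal S_{2n-2}$ and $\dim\mathcal S_{2k}\le2k$. By Proposition \ref{even}, a tangent cone with a factor $\R^{2k+1}$ has a factor $\R^{2k+2}$. Therefore $\mathcal S_{2k+1}=\mathcal S_{2k}$.
\end{proof}

\end{document}
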